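# Mod $p$ homology of the stable $h$-cobordism space and of $A(*)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ we determine the mod $p$ homology algebra of the stable smooth $h$-cobordism space of a point, and the mod $p$ cohomology ring of Waldhausen's space $A(*)$. The answers are expressed through the homology of the stable mapping class group and, at irregular primes, the even $K$-groups of $\mathbb Z$. As in Galatius' work on oriented and spin mapping class groups, they are read off from exact sequences of Hopf algebras. It follows that $p$ is regular if and only if every mod $p$ cohomology class of positive degree on the smooth Whitehead space of a point is nilpotent.

## 1. Introduction and statement of results

This paper computes the mod $p$ homology of Waldhausen's algebraic $K$-theory of a point, in all degrees and at all primes. The $K$-theory of the sphere spectrum splits as $K(\mathbb S)\simeq \mathbb S\vee \mathrm{Wh}$, where $\mathrm{Wh}$ is the smooth Whitehead spectrum. Put
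$$W=\Omega^\infty \mathrm{Wh},\qquad \mathcal H=\Omega W,\qquad\text{so that}\qquad A(*)\simeq QS^0\times W .$$
By [WJR] and Igusa's stability theorem [I], $H_n(\mathcal H)$ is the $n$-th homology group of
$$B\mathrm{Diff}\big(D^d\times[0,1]\ \text{ rel }\ D^d\times 0\,\cup\,\partial D^d\times[0,1]\big)$$
as soon as $d\ge\max(2n+7,3n+4)$. Thus $H^*(\mathcal H)$ is the ring of stable characteristic classes of smooth bundles of $h$-cobordisms on a disc.

The rational homology of $\mathcal H$ is polynomial on classes of degree $4,8,12,\dots$, by work of Borel, Farrell–Hsiang and Waldhausen. Work on the torsion has concentrated on the *spectrum* $\mathrm{Wh}$. Rognes described it, with its spectrum cohomology and low-dimensional homotopy groups, at $p=2$ [R1] and at odd regular primes [R2]. Blumberg and Mandell [BM1], [BM2] treated its homotopy groups and its splittings at all odd primes. These results give the homology of the *spaces* $\mathcal H$ and $W$ in a range of degrees. For instance, [R1] shows that the Hatcher–Waldhausen map $G/O\to\mathcal H$ is 2-locally 8-connected. We know of no earlier calculation in all degrees at any prime.

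Our method is that of Galatius [G1], [G2], also used by Randal-Williams [RW]. One places the space in fibration sequences of infinite loop spaces and proves that these give exact sequences of Hopf algebras. The part not seen by the main fibration is then detected by an auxiliary map. The method applies because of the link between $\mathrm{Wh}$ and surfaces found in [BHM] and [MW]. Let
$$X=\mathbb CP^\infty_{-1},\qquad Y=\Omega^\infty_0X .$$
Then $Y$ has the homology of the stable mapping class group, and after $p$-completion the cyclotomic trace gives an infinite loop map $\tau\colon\mathcal H\to Y$.

From now on $p$ is fixed, homology has coefficients in $\mathbb F_p$, and all spaces and spectra are $p$-completed. Completion is harmless because $\pi_*\mathrm{Wh}$ is of finite type [Dw]. For $p=2$, "free commutative" means polynomial. We write $Q_nA$ for the indecomposables of degree $n$ in an algebra $A$.

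The algebra $H_*(Y)$ is free commutative, and the numbers
$$\gamma_n=\dim Q_nH_*(Y)$$
are determined in [G1]. For $p$ odd and $n\geq1$ put
$$\rho_n=\dim_{\mathbb F_p}\big(n\,K_{2n}(\mathbb Z)\big/pn\,K_{2n}(\mathbb Z)\big),$$
$$\delta_n=\begin{cases}1& p-1\mid n\\0&\text{otherwise,}\end{cases}\qquad \epsilon_n=\begin{cases}1& n\text{ odd or } p-1\mid n\\0&\text{otherwise.}\end{cases}$$
All $\rho_n$ vanish when $p$ is regular.

**Theorem 1.1.** *The Pontryagin algebra $H_*(\mathcal H)$ is free commutative. The number $h_n$ of generators of degree $n$ is as follows.*

(i) *If $p=2$, then $h_n=\gamma_n-1$ for $4\mid n$, and $h_n=\gamma_n$ otherwise.*

(ii) *If $p$ is odd, then $h_{2n-1}=\gamma_{2n-1}+\rho_n-\delta_n$ and $h_{2n}=\gamma_{2n}+\rho_n-\epsilon_n$.*

Theorem 1.1 is deduced from the next two theorems.

**Theorem 1.2.** *Let $p=2$. There is an exact sequence of Hopf algebras, induced by infinite loop maps,*
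$$\mathbb F_2\to H_*(Sp/U)\xrightarrow{\ \iota_*\ }H_*(\mathcal H)\xrightarrow{\ \tau_*\ }H_*(Y)\xrightarrow{\ u_*\ }H_*(BU)\to\mathbb F_2 .$$
*There is also an infinite loop map $\mu\colon\mathcal H\to BSO$ such that $\mu_*\iota_*$ is injective.*

For odd $p$, let $J$ be the image-of-$J$ space. Let $B=B_1\times\dots\times B_{p-2}$, where $B_m$ is the Adams factor of $BU$ with bottom cell in dimension $2m$. Let $\bar K$ be the summand of $K(\mathbb Z)$ defined in Section 2.

**Theorem 1.3.** *Let $p$ be odd. There is a connected infinite loop space $N$ and there are short exact sequences of Hopf algebras*
$$H_*(N)\rightarrowtail H_*(Y)\twoheadrightarrow H_*(J\times B),\tag{1.1}$$
$$H_*(N)\rightarrowtail H_*(\mathcal H)\twoheadrightarrow H_*(\Omega^{\infty+1}\bar K),\tag{1.2}$$
$$H_*(BN)\rightarrowtail H_*(W)\twoheadrightarrow H_*(\Omega^{\infty}\bar K).\tag{1.3}$$
*The first map of (1.1) is the first map of (1.2) followed by $\tau_*$. The surjections in (1.2) and (1.3) are induced by the linearisation $K(\mathbb S)\to K(\mathbb Z)$.*

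Each component of $A(*)$ is equivalent to $Q_0S^0\times W$, and the cohomology of $Q_0S^0$ is classical. So the following theorem determines the cohomology ring of $A(*)$.

**Theorem 1.4.**

(i) *If $p=2$, then $H^*(W)$ is an exterior algebra with $h_n$ generators of degree $n+1$.*

(ii) *If $p$ is odd, put $f_n=\gamma_{2n-1}-\delta_n$, and $f_r=0$ for $r\notin\mathbb Z$. Then the ring $H^*(W)$ is the tensor product, over all $n\ge1$, of*

- *$\rho_n$ polynomial algebras $\mathbb F_p[x]$ with $\deg x=2n$,*
- *$f_n$ truncated polynomial algebras $\mathbb F_p[x]/(x^p)$ with $\deg x=2n$,*
- *$h_{2n}-f_{(n+1)/p}$ exterior algebras $E[x]$ with $\deg x=2n+1$.*

At $p=2$ the first values are these.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\gamma_n$ | 1 | 1 | 2 | 1 | 2 | 2 | 3 | 3 | 3 | 4 | 5 |
| $h_n$ | 1 | 1 | 1 | 1 | 2 | 2 | 2 | 3 | 3 | 4 | 4 |
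| $\dim H_n(\mathcal H)$ | 1 | 1 | 2 | 2 | 5 | 5 | 9 | 12 | 18 | 24 | 37 |
| $\dim H_n(W)$ | 0 | 1 | 1 | 1 | 1 | 3 | 3 | 4 | 6 | 8 | 11 |

The theorems assume neither regularity nor Vandiver's conjecture. They describe the coproduct and the Steenrod operations on $H_*(\mathcal H)$ only up to the extensions displayed above. We end with two consequences.

**Corollary 1.5.** *If $p$ is regular (in particular if $p=2$), then $x^p=0$ for every $x\in H^*(W)$ of positive degree. If $p$ is irregular, then $H^*(W)$ contains a non-nilpotent class of positive degree.*

**Corollary 1.6.** *For $p=2$, the ring $H^*(\mathcal H)$ is generated by the classes $\mu^*w_i$ and the image of $H^*(Q_0\mathbb CP^\infty_+)$ under the composite $\mathcal H\to Y\to Q_0\mathbb CP^\infty_+$. For $p$ odd, it is generated by the images of $H^*(Y)$ and $H^*(\Omega^{\infty+1}\bar K)$.*

## 2. The cofibration sequences

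This section states the results that we quote. The first concerns the fibration sequence $Y\to Q_0\mathbb CP^\infty_+\to\Omega_0QS^0$ given by the circle transfer.

**Theorem 2.1** ([G1, Theorem 1.3 and Corollary 1.5]).

(i) *For $p=2$ this fibration sequence induces a short exact sequence of Hopf algebras. In $H_*(\Omega_0QS^0)$ all squares of elements of positive degree vanish, and suspension identifies $Q_nH_*(\Omega_0QS^0)$ with the primitives of degree $n+1$ in $H_*(Q_0S^0)$, for $n\geq1$.*

(ii) *For $p$ odd, $H_*(Y)$ is free commutative, and the Dyer–Lashof operation $\beta Q^s\colon Q_{2s-1}H_*(Y)\to Q_{2sp-2}H_*(Y)$ is injective for every $s$.*

By [BHM] we have $TC(\mathbb S)\simeq\mathbb S\vee\Sigma X$, where the first summand is the unit. Together with Dundas' theorem [D] this gives a homotopy cartesian square (see [R2, §2])
$$\begin{array}{ccc}\mathrm{Wh}&\xrightarrow{\ \tau\ }&\Sigma X\\ \downarrow&&\downarrow\\ K(\mathbb Z)&\xrightarrow{\mathrm{trc}}&TC(\mathbb Z),\end{array}\tag{2.1}$$
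whose vertical maps are restrictions of linearisation. If $\Phi$ is the fibre of $\mathrm{trc}$, we obtain a cofibration sequence
$$X\xrightarrow{\ i\ }\Phi\xrightarrow{\ b\ }\mathrm{Wh}\xrightarrow{\ \tau\ }\Sigma X.\tag{2.2}$$
The spectrum $\mathrm{Wh}$ is 2-connected. Since $\mathbb S\to H\mathbb Z$ is $(2p-3)$-connected, $K(\mathbb S)\to K(\mathbb Z)$ is $(2p-2)$-connected, and hence so is $TC(\mathbb S)\to TC(\mathbb Z)$.

**Theorem 2.2** ([R1, Theorem 3.13]). *For $p=2$ there is a cofibration sequence*
$$\Sigma^3ko\xrightarrow{\ a\ }\Phi\xrightarrow{\ \pi\ }\Sigma^{-2}ku\xrightarrow{\ \delta\ }\Sigma^4ko .$$

We shall need no information about $\delta$.

Now let $p$ be odd. Write $KU\simeq\bigvee_{m=0}^{p-2}\Sigma^{2m}L$, and let $\ell$ be the connective cover of $L$. For $1\le m\le p-2$ put $B_m=\Omega^\infty\Sigma^{2m}L$. Both $H_*(B_m)$ and $H^*(B_m)$ are polynomial, with one generator in each degree $2n>0$ with $n\equiv m \pmod{p-1}$.

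Let $j$ be the connective image-of-$J$ spectrum and $J=\Omega^\infty_0j$. The algebra $H_*(J)$ is free commutative, with one generator in each positive degree congruent to $0$ or $-1$ modulo $2p-2$ [Q]. The unit $\mathbb S\to j$ is an isomorphism on $\pi_n$ for $n\le 2p-3$, and $Q_0S^0\to J$ has a section [M].

**Theorem 2.3** ([BöM], [DM], in the form given in [BM1] and [BM2, §2]). *For $p$ odd there are splittings*
$$K(\mathbb Z)\simeq j\vee y_0\vee\dots\vee y_{p-2},\qquad TC(\mathbb Z)\simeq j\vee\Sigma j\vee z_0\vee\dots\vee z_{p-2}$$
*with the following properties.*

(i) *The trace is the wedge of the identity of $j$ and maps $y_i\to z_i$.*

(ii) *$z_i\simeq\Sigma^{2i-1}\ell$ for $i\neq1$, and $z_1\simeq\Sigma^{2p-1}\ell$.*

(iii) *$y_0\simeq *$, and $y_1\to z_1$ is an equivalence.*

(iv) *For $2\le i\le p-2$, the spectrum $y_i$ is the connective cover of the fibre of a map between two finite wedges of copies of $\Sigma^{2i-1}L$.*

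Part (iv) uses the Quillen–Lichtenbaum conjecture, proved by Voevodsky and Rost. We define
$$\bar K=y_2\vee\dots\vee y_{p-2},\qquad \bar T=z_0\vee z_2\vee\dots\vee z_{p-2},$$
so that $\Omega^{\infty+1}\bar T=B$.

**Theorem 2.4** ([MS], see also [T]). *For $p$ odd, the space $BU$ is a retract of $Y$.*

## 3. Three lemmas on Hopf algebras

All Hopf algebras below are connected, of finite type, commutative and cocommutative. We use the following facts from [MM].

- Poincaré series multiply in short exact sequences.
- A Hopf subalgebra of a free commutative Hopf algebra is free commutative.
- A map of Hopf algebras is injective if it is injective on primitives.

We also use that in a spectral sequence of Hopf algebras, the first non-zero differential, in the lowest degree where it is non-zero, sends an indecomposable element to a primitive element.

**Lemma 3.1.** *Let $Z'\to Z\to Z''$ be a fibration sequence of connected infinite loop spaces of finite type. Suppose that $H_*(Z')\to H_*(Z)$ is injective, or that $H_*(Z)\to H_*(Z'')$ is surjective. Then the sequence induces a short exact sequence of Hopf algebras. If moreover $H_*(Z'')$ is free commutative, then $H_*(Z)\cong H_*(Z')\otimes H_*(Z'')$ as algebras. In particular $QH_*(Z')\to QH_*(Z)$ is then injective.*

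*Proof.* The fibration is principal with connected fibre. Its Serre spectral sequence is therefore a spectral sequence of algebras with $E^2=H_*(Z'')\otimes H_*(Z')$. Under the first hypothesis it collapses by the Leray–Hirsch theorem. Under the second it collapses because the two edges generate $E^2$ and consist of permanent cycles.

In either case the first map is injective, the second is surjective, and the Poincaré series multiply. So $H_*(Z')$ has the same Poincaré series as the Hopf kernel of the second map, in which it is contained. This proves exactness. If $H_*(Z'')$ is free, the surjection has a multiplicative section, which gives the last statement. ∎

In the next lemma we put $B_1=BU$ and $m=1$ if $p=2$.

**Lemma 3.2.** *Let $f\colon Z\to B_m$ be a map of connected infinite loop spaces of finite type. If $f^*$ sends a generator of $H^{2m}(B_m)$ to a non-nilpotent class, then $f_*$ is surjective.*

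*Proof.* The primitives in $H^*(B_m)$ have as a basis the power sums $s_n$ of the Chern roots, with $n>0$ and $n\equiv m\pmod{p-1}$. They satisfy
$$s_{pn}=s_n^p,\qquad P^ks_n=\binom nk s_{n+k(p-1)},$$
where $P^k=\mathrm{Sq}^{2k}$ for $p=2$. We must show that no $f^*s_n$ is zero.

Suppose $f^*s_n=0$, and let $p^a$ be the largest power of $p$ dividing $n$. Then $\binom n{p^a}\not\equiv0$, so $f^*s_{n'}=0$ for $n'=n-p^a+p^{a+1}$. If $n$ has at least two non-zero digits in base $p$, then either $n'$ has a smaller digit sum, or $n'>n$ has the same digit sum and the same length. After finitely many steps we therefore reach a number $dp^r$ with $1\le d\le p-1$. Since $d\equiv m\pmod{p-1}$, we have $d=m$. Hence $(f^*s_m)^{p^r}=0$, contrary to the hypothesis. ∎

**Lemma 3.3.** *Let $Z$ be a connected infinite loop space of finite type with $H_*(Z)$ free commutative, and put $d_n=\dim Q_nH_*(Z)$. If $p$ is odd, assume that $\beta Q^s$ is injective on $Q_{2s-1}H_*(Z)$ for all $s$. Then $H_*(BZ)$ is generated by the image of the homology suspension, and $x^p=0$ for all $x\in H^*(BZ)$ of positive degree. Moreover:*

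(i) *For $p=2$, $H^*(BZ)$ is exterior, with $d_n$ generators of degree $n+1$.*

(ii) *For $p$ odd, $H^*(BZ)$ is a tensor product of $d_{2n-1}$ algebras $\mathbb F_p[x]/(x^p)$ with $\deg x=2n$, and $d_{2n}-d_{2s-1}$ algebras $E[x]$ with $\deg x=2n+1$. Here $s=(n+1)/p$, and the term $d_{2s-1}$ is omitted if $s\notin\mathbb Z$.*

*Proof.* Consider the bar spectral sequence $\mathrm{Tor}^{H_*(Z)}(\mathbb F_p,\mathbb F_p)\Rightarrow H_*(BZ)$.

For $p=2$ its $E^2$-term is exterior on the suspensions $\sigma x$ of the generators. These have filtration 1, so the spectral sequence collapses.

For $p$ odd, choose the generators so that $\beta Q^sy$ is an even generator for each generator $y$ of degree $2s-1$. The $E^2$-term is exterior on the suspensions of the even generators, tensored with a divided power algebra on the $\sigma y$. By [LM] the first differential is given, up to a unit, by
$$d^{p-1}(\sigma y)^{[p+k]}=\sigma(\beta Q^sy)\cdot(\sigma y)^{[k]},$$
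where $[k]$ denotes the $k$-th divided power. The homology of the factor belonging to $y$ and $\beta Q^sy$ is $\mathbb F_p[\sigma y]/(\sigma y)^p$. So $E^p$ is generated in filtration 1, and $E^p=E^\infty$.

In both cases $H_*(BZ)$ is generated by suspension classes, which are primitive. Hence $p$-th powers vanish in the dual. By Borel's structure theorem $H^*(BZ)$ is a tensor product of factors of the stated kinds. Their numbers are determined by the Poincaré series of $E^\infty$. ∎

## 4. Proof of Theorem 1.2

In this section $p=2$. We first make Theorem 2.1(i) numerical. Let $q_n$ and $t_n$ be the numbers of polynomial generators of degree $n$ in $H_*(Q_0S^0)$ and $H_*(Q_0\mathbb CP^\infty_+)$. By [CLM], $t_n$ counts the expressions
$$n=j_1+2j_2+\dots+2^{s-1}j_s+2^{s+1}k,\qquad s,k\geq0,\quad 0<j_1\le\dots\le j_s,$$
and $q_n$ counts those with $k=0$.

The ring $H^*(Q_0S^0)$ is also polynomial, so $H_*(Q_0S^0)$ has $q_n$ independent primitives in degree $n$. Hence $H_*(\Omega_0QS^0)$ is exterior with $q_{n+1}$ generators of degree $n$. The Hopf subalgebra $H_*(Y)$ of $H_*(Q_0\mathbb CP^\infty_+)$ is polynomial, and comparing Poincaré series gives
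$$\gamma_n=t_n-q_{n+1}+q_{n/2+1},\tag{4.1}$$
where the last term is omitted for odd $n$. In particular $\gamma_1=0$ and $\gamma_2=1$.

Let $u=\pi i\colon X\to\Sigma^{-2}ku$, and let $F$ be its fibre. By (2.2), Theorem 2.2 and the octahedral axiom, there is a cofibration sequence
$$\Sigma^2ko\xrightarrow{\ \iota\ }\Sigma^{-1}\mathrm{Wh}\to F,\qquad \iota=\Sigma^{-1}(ba),$$
and up to sign the composite $\Sigma^{-1}\mathrm{Wh}\to F\to X$ is $\tau$. The first two spectra are 1-connected, so $F$ is too. Thus $u$ is an isomorphism on $\pi_0$ and $\pi_1$, and is surjective on $\pi_2$. With $N=\Omega^\infty F$ we obtain two fibration sequences of simply connected infinite loop spaces,
$$Sp/U\xrightarrow{\ \iota\ }\mathcal H\to N,\qquad N\to Y\xrightarrow{\ u\ }BU.\tag{4.2}$$

**Lemma 4.1.** *The map $u_*\colon H_*(Y)\to H_*(BU)$ is surjective.*

*Proof.* Since $u$ is surjective on $\pi_2$, the class $c=u^*c_1$ is non-zero. By Lemma 3.2 it suffices to show that $c$ is not nilpotent.

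Choose a map $\mathbb RP^\infty\to Q_0\mathbb CP^\infty_+$ that is non-trivial on $\pi_1$, for example a translate of $B\Sigma_2\to QS^0$. Let $x_k$ be the image of the generator of $H_k(\mathbb RP^\infty)$. Squares vanish in $H_*(\Omega_0QS^0)$, so the Hopf subalgebra of squares in $H_*(Q_0\mathbb CP^\infty_+)$ lies in the Hopf kernel $H_*(Y)$. In particular $x_k^2\in H_{2k}(Y)$, and
$$\Delta(x_k^2)=\sum_{r+s=k}x_r^2\otimes x_s^2 .$$
The non-zero class $x_1^2$ spans $H_2(Y)$, so $\langle c,x_1^2\rangle=1$. The coproduct formula now gives $\langle c^k,x_k^2\rangle=1$ for all $k$. ∎

The classes coming from $Sp/U$ are invisible in $Y$. We detect them with real $K$-theory. The following construction should be compared with Rognes' map $\mathrm{Wh}\to\Sigma\, g/o_\oplus$ in [R1].

**Lemma 4.2.** *The map $\eta^2\colon\Sigma^2ko\to KO$ extends along $\iota$ to a map $\Sigma^{-1}\mathrm{Wh}\to KO$.*

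*Proof.* We extend the suspension $\theta\colon\Sigma^3ko\to\Sigma KO$ of this map, first along $a$ and then along $b$.

The obstruction to extending along $a$ is the composite $\theta\circ\Sigma^{-1}\delta$. This is a multiple of $\eta$ in the $KO$-cohomology of $ku$. It vanishes because $\eta$ acts as zero on the spectrum $ku$.

The obstruction to extending further along $b$ lies in $KO^1(X)$. Filter $X$ by its skeleta $\mathbb CP^{2k}_{-1}$, $k\geq0$. The quotients $\mathbb CP^{2k}_{2k-1}$ have two cells joined by $\mathrm{Sq}^2$, so they are even suspensions of the cone on $\eta$. By Wood's theorem their $KO$-cohomology is concentrated in even degrees. By induction the same holds for all the skeleta, and the restriction maps between them are surjective. The Milnor sequence gives $KO^1(X)=0$. ∎

As $\Sigma^{-1}\mathrm{Wh}$ is 1-connected, Lemma 4.2 gives an infinite loop map $\mu\colon\mathcal H\to BSO$.

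**Lemma 4.3.** *The map $\mu_*\iota_*\colon H_*(Sp/U)\to H_*(BSO)$ is injective. The algebra $H_*(Sp/U)$ is polynomial, with one generator in each degree $4k-2$, $k\geq1$.*

*Proof.* The realification of the Bott class is $\eta^2$. Hence the $ko$-module map $\eta^2$ factors as
$$\Sigma^2ko\to\Sigma^2ku\to KU\to KO,$$
where the maps are complexification, multiplication by the Bott class, and realification. So $\mu\iota$ is the composite of the standard maps $Sp/U\to BU\to BSO$. In cohomology the second map sends $w_{2k}$ to $c_k$. The first is the quotient map onto $H^*(Sp/U)=E[c_1,c_2,\dots]$. Both are surjective, which proves the first statement.

It also follows that $H_*(Sp/U)$ is a Hopf subalgebra of $H_*(BU)$, and so is polynomial. Its Poincaré series is $\prod_k(1+t^{2k})=\prod_k(1-t^{4k-2})^{-1}$. ∎

*Proof of Theorem 1.2.* By Lemmas 4.3, 4.1 and 3.1, both fibration sequences (4.2) induce short exact sequences of Hopf algebras. Splice them at $H_*(N)$. ∎

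*Proof of Theorem 1.1(i).* The algebra $H_*(N)$ is a Hopf subalgebra of $H_*(Y)$, so it is polynomial. It has $\gamma_n-1$ generators in even degrees $n$ and $\gamma_n$ in odd degrees. By Lemma 3.1,
$$H_*(\mathcal H)\cong H_*(Sp/U)\otimes H_*(N)$$
as algebras. The first factor adds one generator in each degree $n\equiv2\pmod4$. ∎

**Remark 4.4.** The table in Section 1 comes from (4.1), Theorem 1.1(i) and Theorem 1.4(i). The Poincaré series of $G/O$ is that of $Q_0S^0$ divided by that of $SO$. It is therefore the series of a polynomial algebra with $1,1,1,1,2,2,2,2$ generators in degrees $2,\dots,9$. These numbers agree with $h_n$ through degree 8, while $h_9=3$. This matches Rognes' theorem that $G/O\to\mathcal H$ is precisely 8-connected, which was not used above.

## 5. Homology of $\Omega^{\infty+1}\bar K$ and $\Omega^\infty\bar K$

For the rest of the paper $p$ is odd, unless otherwise stated. The calculation in this section is close to those of Dwyer and Mitchell [DM] for general linear groups. We give a proof because we also need the looped version.

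**Proposition 5.1.**

(i) *$H_*(\Omega^{\infty+1}\bar K)$ is free commutative, with $\rho_n$ generators of degree $2n-1$ and $\rho_n+1-\epsilon_n$ generators of degree $2n$.*

(ii) *$H^*(\Omega^{\infty}\bar K)$ is free commutative, with $\rho_n$ generators of degree $2n$ and $\rho_n+1-\epsilon_n$ generators of degree $2n+1$.*

*Proof.* If $n\equiv0$ or $-1\pmod{p-1}$, then $\epsilon_n=1$, and $\rho_n=0$ by Theorem 2.3. So it suffices to fix $m$ with $1\le m\le p-3$, and to show that the summand $y_{m+1}$ contributes exactly the stated generators with $n\equiv m\pmod{p-1}$. Below, $n$ ranges over the positive integers in this residue class.

Put $Z=\Omega^{\infty+1}y_{m+1}$. By Theorem 2.3(iv) there is a fibration sequence
$$Z\to (B_m)^a\xrightarrow{\ M\ }(B_m)^b .\tag{5.1}$$
Here $M$ is a matrix over the endomorphism ring of $\Sigma^{2m}L$. This ring is $\mathbb Z_p[[T]]$, where $T=\psi^{1+p}-1$ acts on $\pi_{2n}$ as multiplication by $(1+p)^n-1$. Thus
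$$\operatorname{coker}M\big((1+p)^n-1\big)\cong\pi_{2n-1}Z\cong K_{2n}(\mathbb Z)\otimes\mathbb Z_p .\tag{5.2}$$
This group is finite, so $a-b$ is the rank of $\pi_{2n}Z$, which is the rank of $K_{2n+1}(\mathbb Z)$. By Borel's theorem, $a-b=1-\epsilon_n$.

After a change of bases over $\mathbb Z_p$ we may assume that $M(0)$ is diagonal, with entries $p^{e_1},\dots,p^{e_b}$. Here $0\le e_k\le\infty$ and $p^\infty=0$. Let $v$ be the $p$-adic valuation of $n$. Then $(1+p)^n-1$ is divisible by $p^{v+1}$, so (5.2) gives
$$K_{2n}(\mathbb Z)/p^{v+1}\cong\bigoplus_k\mathbb Z/p^{\min(e_k,\,v+1)} .$$
Therefore
$$\rho_n=\#\{k: p^{e_k}\nmid n\}.\tag{5.3}$$

Next we compute $M_*$. Put $H=H_*(B_m)$. The operation $\psi^{1+p}$ acts as the identity on $H_*(\mathbb CP^\infty)$, hence on $H_*(BU)$ and on $H$. So $T$ induces the trivial endomorphism of the Hopf algebra $H$, and $M_*=M(0)_*$. This map is the tensor product of the power maps $[p^{e_k}]\colon H\to H$ and $a-b$ copies of the augmentation $H\to\mathbb F_p$.

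For finite $e$ we have $[p^e]=\xi^e\lambda^e$, where $\xi$ is the Frobenius and $\lambda$ is the Verschiebung. Since $H$ and its dual are polynomial, $\xi$ is injective and $\lambda$ is surjective. So the Hopf kernel of $[p^e]$ has Poincaré series
$$\prod_n\frac{1-t^{2np^e}}{1-t^{2n}}=\prod_{p^e\nmid n}\frac1{1-t^{2n}} .$$
It is therefore polynomial, with one generator in each degree $2n$ with $p^e\nmid n$. The same argument, applied to the dual of $H$, describes the dual of the Hopf cokernel of $[p^e]$ in the same terms. Both descriptions also hold for $e=\infty$.

The Eilenberg–Moore spectral sequence of (5.1) is a spectral sequence of Hopf algebras. As in [G1, §2] and [G2, §4], its $E^2$-term is
$$\ker(M_*)\otimes\mathrm{Cotor}^{\operatorname{coker}(M_*)}(\mathbb F_p,\mathbb F_p),$$
where the kernel and cokernel are taken in Hopf algebras. By (5.3), the first factor is polynomial with $\rho_n+1-\epsilon_n$ generators of degree $2n$, in filtration 0. The second is exterior with $\rho_n$ generators of total degree $2n-1$, in filtration $-1$. All generators and all primitives lie in filtrations $0$ and $-1$, so there are no differentials. As $E^\infty$ is free commutative, so is $H_*(Z)$. This proves (i).

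For (ii) we use the cohomology bar spectral sequence
$$\mathrm{Ext}_{H_*(Z)}(\mathbb F_p,\mathbb F_p)\Rightarrow H^*(BZ).$$
By (i) its $E_2$-term is free commutative on classes of filtration 1, in the degrees stated in (ii). Modulo $2p-2$, the even generators have degree $2m$ and the odd generators have degree $2m+1$. A primitive of filtration greater than 1 is a $p^k$-th power of an even generator, so its degree is also $2m$ modulo $2p-2$. A first non-zero differential would thus start from a generator of degree $2m-1$ modulo $2p-2$. There is no such generator. So the spectral sequence collapses, and (ii) follows. ∎

## 6. Proof of Theorem 1.3

Compose (2.1) with the projections away from $j\vee y_1$ and $j\vee z_1$. By Theorem 2.3 the trace is an equivalence between these two summands. We therefore get a homotopy cartesian square
$$\begin{array}{ccc}\Sigma^{-1}\mathrm{Wh}&\xrightarrow{\ \tau\ }&X\\ \downarrow&&\downarrow{\scriptstyle g}\\ \Sigma^{-1}\bar K&\longrightarrow& j\vee\Sigma^{-1}\bar T\end{array}\tag{6.1}$$
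in which the bottom map factors through $\Sigma^{-1}\bar T$.

**Lemma 6.1.** *The map $g$ is an isomorphism on $\pi_n$ for $n\le2p-4$.*

*Proof.* For $n\le2p-3$ we have $\pi_nz_1=0$, and linearisation gives an isomorphism
$$\pi_n\mathbb S\oplus\pi_n\Sigma X\to\pi_nj\oplus\pi_n(\Sigma j\vee\bar T).$$
The unit of $TC(\mathbb Z)$ factors through $j$, because the other summands have $\pi_0=0$. So the isomorphism carries the first summand isomorphically onto the first summand. It then induces an isomorphism of the quotients, and this is $\pi_n(\Sigma g)$. ∎

**Proposition 6.2.** *The map $g_*\colon H_*(Y)\to H_*(J\times B)$ is surjective.*

*Proof.* We show that $g^*$ is injective on primitives. Modulo $2p-2$, the primitives of $H^*(J)$ have degrees $0$ and $-1$, and those of $H^*(B_m)$ have degree $2m$. These residues are distinct, so we may treat the factors one at a time.

By Lemma 6.1 there is a map $\mathbb S\to X$ whose composite with $X\to j$ is the unit. The map $Q_0S^0\to J$ has a section, so $H_*(Y)\to H_*(J)$ is surjective.

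Let $1\le m\le p-2$. By Lemma 6.1, $\pi_{2m}Y\to\pi_{2m}B_m\cong\mathbb Z_p$ is an isomorphism. By Theorem 2.4 there is a map $BU\to Y$ that is split injective on homotopy groups, and so is an isomorphism on $\pi_{2m}$. The composite $BU\to Y\to B_m$ therefore pulls back a generator of $H^{2m}(B_m)$ to a non-zero element of the polynomial ring $H^*(BU)$. So the pullback of this generator to $Y$ is not nilpotent, and Lemma 3.2 applies. ∎

Let $N$ be the infinite loop space of the fibre of $g$. It is connected by Lemma 6.1. Let $X'$ be the fibre of the component $X\to j$ of $g$, and put $Y'=\Omega^\infty X'$. By Lemma 6.1 we have $\pi_{-1}X'=\pi_0X'=0$. Thus $Y'$ is connected and $BY'=\Omega^\infty\Sigma X'$.

Since the bottom map of (6.1) factors through $\Sigma^{-1}\bar T$, we obtain maps of fibration sequences of connected infinite loop spaces
$$\begin{array}{ccccc}N&\to&\mathcal H&\to&\Omega^{\infty+1}\bar K\\ \|&&\downarrow&&\downarrow\\ N&\to&Y'&\to&B\\ \|&&\downarrow&&\downarrow\\ N&\to&Y&\to&J\times B.\end{array}\tag{6.2}$$

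*Proof of Theorem 1.3.* Proposition 6.2 and Lemma 3.1, applied to the bottom row of (6.2), give (1.1). In particular $H_*(N)\to H_*(Y)$ is injective. This map factors through $H_*(\mathcal H)$ and $H_*(Y')$. So by Lemma 3.1 the other two rows also induce short exact sequences. The top row gives (1.2).

For (1.3), deloop the top two rows. The algebra $H_*(B)$ is polynomial on even generators. By Lemma 3.3, $H_*(\Omega^\infty\bar T)$ is therefore generated by suspension classes. Since $H_*(Y')\to H_*(B)$ is surjective, so is $H_*(BY')\to H_*(\Omega^\infty\bar T)$. By Lemma 3.1, $H_*(BN)\to H_*(BY')$ is injective. This map factors through $H_*(W)$, and Lemma 3.1 applied to $BN\to W\to\Omega^\infty\bar K$ gives (1.3). ∎

*Proof of Theorem 1.1(ii).* The algebra $H_*(J\times B)$ is free commutative, with one generator in each degree $2n$ and $\delta_n$ generators of degree $2n-1$. By (1.1) and Theorem 2.1(ii), $H_*(N)$ is free commutative with
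$$\dim Q_{2n}H_*(N)=\gamma_{2n}-1,\qquad \dim Q_{2n-1}H_*(N)=\gamma_{2n-1}-\delta_n=f_n.\tag{6.3}$$
By (1.2), Proposition 5.1(i) and Lemma 3.1,
$$H_*(\mathcal H)\cong H_*(N)\otimes H_*(\Omega^{\infty+1}\bar K)$$
as algebras. Now add the numbers of generators. ∎

## 7. Proof of Theorem 1.4 and the corollaries

*Proof of Theorem 1.4.* We have $W=B\mathcal H$. For $p=2$ the theorem follows from Theorem 1.1(i) and Lemma 3.3.

Let $p$ be odd. By Proposition 6.2, Lemma 3.1 applies to the fibration sequences $N\to Y\to J\times B$ and $Y'\to Y\to J$, and both bases have free commutative homology. So $H_*(N)$ and $H_*(Y')$ are free commutative, and their indecomposables inject into $QH_*(Y)$. The injections commute with Dyer–Lashof operations. By Theorem 2.1(ii), both $N$ and $Y'$ satisfy the hypothesis of Lemma 3.3.

By (6.3), $H^*(BN)$ is thus a tensor product of $f_n$ truncated polynomial algebras on generators of degree $2n$, and $\gamma_{2n}-1-f_{(n+1)/p}$ exterior algebras on generators of degree $2n+1$.

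We saw in Section 6 that $H^*(BY')\to H^*(BN)$ is surjective. Lift the generators of $H^*(BN)$ to $H^*(BY')$. By Lemma 3.3 the even lifts have vanishing $p$-th powers, and the odd lifts square to zero. So the lifts define a multiplicative section. Composing with $H^*(BY')\to H^*(W)$ gives a multiplicative section of $H^*(W)\to H^*(BN)$. The Leray–Hirsch theorem now yields a ring isomorphism
$$H^*(W)\cong H^*(BN)\otimes H^*(\Omega^\infty\bar K).$$
Proposition 5.1(ii) describes the second factor. The total number of exterior generators of degree $2n+1$ is
$$(\gamma_{2n}-1-f_{(n+1)/p})+(\rho_n+1-\epsilon_n)=h_{2n}-f_{(n+1)/p}.\qquad ∎$$

*Proof of Corollary 1.5.* The case $p=2$ is Theorem 1.4(i). If $p$ is odd and regular, the groups $K_{2n}(\mathbb Z)$ have no $p$-torsion [We, §VI.10]. Then there are no polynomial factors in Theorem 1.4(ii).

If $p$ is irregular, it divides the numerator of a Bernoulli number of index $2k\le p-3$. It then divides the order of $K_{4k-2}(\mathbb Z)$ [We, §VI.10]. Since $n=2k-1$ is prime to $p$, we get $\rho_n>0$. So $H^*(W)$ has a polynomial generator of degree $4k-2$. ∎

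*Proof of Corollary 1.6.* Dually, we must show that a certain map of Hopf algebras out of $H_*(\mathcal H)$ has trivial Hopf kernel.

For $p=2$ the target is $H_*(BSO)\otimes H_*(Q_0\mathbb CP^\infty_+)$. By Theorems 2.1(i) and 1.2, the Hopf kernel of the map to the second factor is $H_*(Sp/U)$. This injects into the first factor.

For $p$ odd the target is $H_*(Y)\otimes H_*(\Omega^{\infty+1}\bar K)$. By (1.2), the Hopf kernel of the map to the second factor is $H_*(N)$. This injects into the first factor by (1.1). ∎
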